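\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Estimates for clamped plates]{Bilinear and Strichartz estimates for clamped plates and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a lossless bilinear estimate, on frequency-dependent time intervals, for the clamped plate equation in smooth three-dimensional domains, and a Strichartz estimate in arbitrary planar Lipschitz domains. We use them to show that the undamped equation $u_{tt}+\Delta^2u=\dv DW(\nabla u)$ is globally well-posed in the energy space, with uniqueness among all finite energy solutions. This holds for stored energies $W$ of quartic growth in three dimensions, and for all energy-subcritical growth in two dimensions. The second result removes the restriction to quartic energies in the theorem of Chueshov and Lasiecka \cite{CL1} on Kirchhoff--Boussinesq plates.
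\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz domain, and let $z$ solve the clamped plate equation
\begin{equation}\label{i1}
z_{tt}+\Delta^2z=0\ \text{ in }\Omega\times\R,\qquad z=0,\ \ \nabla z=0\ \text{ on }\partial\Omega\times\R.
\end{equation}
We realize $\Delta^2$ as the self-adjoint operator given by the form $\|\Delta f\|_{L^2}^2$ on $H^2_0(\Omega)$, and set $P=(\Delta^2)^{1/4}$. The real solutions of \eqref{i1} are then the functions $\Re e^{itP^2}f$, and the energy space is
$$\HH=H^2_0(\Omega)\times L^2(\Omega).$$
After a dilation we may assume that $P\ge1$. For $\la\in\{1,2,4,\dots\}$ we put
$$f_\la=\mathbf 1_{[\la,2\la)}(P)f.$$
We abbreviate the spatial $L^q$ norm by $\|\cdot\|_q$, and $A\lesssim B$ means that $A\le CB$ with $C$ independent of the frequencies involved.

If $\Omega$ is smooth and the plate is hinged ($z=\Delta z=0$ on the boundary), then $-P^2$ is the Dirichlet Laplacian and the theory of the Schr\"odinger equation applies. On closed manifolds, Burq, G\'erard and Tzvetkov \cite{BGT} showed that the Euclidean Strichartz estimates hold at frequency $\la$ for times of length $\la^{-1}$. For domains, Anton \cite{An} and Blair, Smith and Sogge \cite{BSS} obtained Strichartz estimates with a larger loss of derivatives. Planchon \cite{Pl}, building on his work with Vega \cite{PV}, proved bilinear estimates in three-dimensional domains which are lossless on intervals of length $\la^{-1}$.

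None of this applies to \eqref{i1}. For a clamped plate $P^2$ is not a realization of $-\Delta$, since each reflection creates an evanescent wave as well as a propagating one. As far as we know, no Strichartz or bilinear estimates have been available in this case. Our first result says that the analog of Planchon's estimate is nonetheless true.

\begin{theorem}\label{thm1}
Let $\Omega\subset\R^3$ be a smooth bounded domain. Then for $1\le\mu\le\la$,
\begin{equation}\label{i2}
\bigl\|\,|\nabla e^{itP^2}f_\la|\,|\nabla e^{itP^2}g_\mu|\,\bigr\|_{L^2(\Omega\times[0,\la^{-1}])}
\lesssim \mu\la^{-\frac12}\|Pf_\la\|_2\|Pg_\mu\|_2.
\end{equation}
\end{theorem}

In the plane we can allow rough boundaries, including rectangles and other polygons. Although $H^1$ does not embed into $L^\infty$, the gradient of a finite energy solution is H\"older continuous at almost every time.

\begin{theorem}\label{thm2}
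Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, $0<\delta<\frac14$, and let $J$ be an interval with $|J|\le1$. If $(z,z_t)\in L^\infty(J;\HH)$ and $z_{tt}+\Delta^2z=\dv G$ in $\Omega\times J$, then
\begin{equation}\label{i3}
\|\nabla z\|_{L^2(J;C^\delta(\overline\Omega))}\lesssim\|(z,z_t)\|_{L^\infty(J;\HH)}+\|G\|_{L^\infty(J;L^2)}.
\end{equation}
\end{theorem}

Both proofs use the factorization of $\partial_t^2+\Delta^2$ into two Schr\"odinger operators, a familiar device in control theory (see Lebeau \cite{Le}). For Theorem~\ref{thm1} we note that $z_t+i\Delta z$ solves the Schr\"odinger equation in $\Omega$. Its real part has zero Cauchy data, while its imaginary part is unconstrained. We apply to it the interaction Morawetz identity of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, as was done for Dirichlet conditions in \cite{PV,Pl}. Additional boundary terms appear, because the density does not vanish on $\partial\Omega$. We control them by smoothing the weight at the scale $\mu^{-1}$ and estimating the traces of $\nabla\Delta z$. For Theorem~\ref{thm2} we avoid traces altogether. We show instead that a spectral cluster of $P$, extended by zero, is a quasimode of the Euclidean Laplacian. This combines inward translations, as in Savar\'e \cite{Sa}, with the Logvinenko--Sereda inequality.

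Our main applications concern the nonlinear system
\begin{equation}\label{nl}
u_{tt}+\Delta^2u=\dv DW(\nabla u),\qquad u=0,\ \ \nabla u=0\ \text{ on }\partial\Omega,
\end{equation}
for $u:\Omega\times\R\to\R^m$. Here $W\ge0$ is a stored energy, which need not be convex. The total energy is
$$E(u,u_t)=\int_\Omega\tfrac12|u_t|^2+\tfrac12|\Delta u|^2+W(\nabla u)\,dx.$$
By a \emph{finite energy solution} we mean a distributional solution with $(u,u_t)\in L^\infty_{\rm loc}(\HH)$. Such solutions are weakly continuous in $\HH$.

When $m=1$ and $W=\frac1p|\nabla u|^p$, \eqref{nl} is the plate equation with $p$-Laplacian. The case $d=2$, $p=4$ is the principal part of the Kirchhoff--Boussinesq model. When $m=d$, it is nonlinear elastodynamics with a strain-gradient (or capillarity) term, as in models of martensitic transitions \cite{BK}.

Global finite energy solutions are easy to construct by compactness. The difficulty is to show that they are unique and conserve energy. The linearized force $\dv(D^2W(\nabla u)\nabla z)$ uses up both of the derivatives gained by the plate equation, so the energy method requires $D^2W(\nabla u)$ to be essentially bounded. For $d=2$ and $p=4$ this fails only by a logarithm. Chueshov and Lasiecka \cite{CL1} (see also \cite{CL2}) proved well-posedness in that case by the method of Sedenko \cite{Se}. For $p>4$ their argument produces a power of the logarithm that is too large, and for $d=3$ a power of the frequency is lost as soon as $p>2$. Such nonlinearities have been treated after adding a viscosity $-\Delta u_t$; see, e.g., \cite{AJM}. To our knowledge, the undamped clamped problem has remained open in all these cases. Theorem~\ref{thm1} settles it for quartic energies in three dimensions.

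\begin{theorem}\label{thm3}
Let $\Omega\subset\R^3$ be a smooth bounded domain. Assume that $W\in C^2$, $W\ge0$ and
\begin{equation}\label{W3}
|D^2W(F)|\le C(1+|F|^2).
\end{equation}
Then for all initial data in $\HH$ there is exactly one finite energy solution of \eqref{nl}, and it is global. It conserves $E$, and the solution map is continuous from $\HH$ to $C([-T,T];\HH)$ for each $T$. If the data lie in $(H^3\cap H^2_0)\times H^1_0$, then
\begin{equation}\label{i4}
\|u(t)\|_{H^3}+\|u_t(t)\|_{H^1}\le\exp(Ce^{C|t|}),
\end{equation}
where $C$ depends on the norm of the data in that space.
\end{theorem}

Every polynomial of degree four satisfies \eqref{W3}. Thus the theorem covers the Saint Venant--Kirchhoff energy and quartic multi-well energies. We do not treat faster growth or rough boundaries when $d=3$. In two dimensions, Theorem~\ref{thm2} allows every power $p$, and in fact any growth below the critical exponential rate in Trudinger's inequality.

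\begin{theorem}\label{thm4}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain. Assume that $W\in C^3$, $W\ge0$ and
\begin{equation}\label{W2}
|D^2W(F)|+|D^3W(F)|\le C_\alpha e^{\alpha|F|^2}\quad\text{for every }\alpha>0.
\end{equation}
Then for all initial data in $\HH$ there is exactly one finite energy solution of \eqref{nl}, and it is global. It conserves $E$, and the solution map from $\HH$ to $C([-T,T];\HH)$ is Lipschitz on bounded sets for each $T$.
\end{theorem}

The plan of the paper is the following. In Section 2 we reduce Theorems~\ref{thm1} and~\ref{thm2} to two propositions about free solutions on short time intervals. Section 3 contains the three-dimensional estimate, apart from a trace bound which is proved in Section 4. The planar estimate is proved in Section 5. Theorems~\ref{thm3} and~\ref{thm4} are proved in Sections 6 and 7, respectively.

\section{Initial Reductions for the proofs of Theorems~\ref{thm1} and~\ref{thm2}}

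Elements of $H^2_0(\Omega)$ will be extended by zero. Since $\Omega$ is Lipschitz, they are exactly the elements of $H^2(\R^d)$ supported in $\overline\Omega$. By interpolation,
\begin{equation}\label{r1}
\|f\|_{H^k(\Omega)}\lesssim\|P^kf\|_2
\end{equation}
for $k=0,1,2$. If $\Omega$ is smooth, elliptic regularity gives \eqref{r1} for all $k\ge 0$, and the eigenfunctions of $P$ are smooth up to the boundary. Duality and Sobolev's inequality yield
\begin{equation}\label{r2}
\|P^{-1}\dv G\|_2\lesssim\|G\|_2,\qquad \|P^{-2}\dv G\|_2\lesssim\|G\|_{6/5}.
\end{equation}

For a solution of
\begin{equation}\label{forced}
z_{tt}+P^4z=F
\end{equation}
we define
$$|z(t)|_s^2=\|P^sz(t)\|_2^2+\|P^{s-2}z_t(t)\|_2^2,\qquad
[z(t)]_s^2=|z(t)|_s^2+\|P^{s-3}F(t)\|_2^2.$$
Thus $|z|_2$ is the norm of $(z,z_t)$ in $\HH$, and $[z]_s^2=\sum_\la[z_\la]_s^2$.

A \emph{free solution of frequency $\la$} is a real solution of \eqref{i1} with $z=z_\la$. For these $|z|_s$ is constant in time and comparable to $\la^s|z|_0$. This class is preserved by $\partial_t$ and by powers of $P$, and $|P^{-2}z_t|_s=|z|_s$. Estimates for scalar solutions will be applied to vector-valued ones component by component.

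The next lemma transfers estimates from free solutions to solutions of \eqref{forced}. Using short intervals to absorb one derivative of the forcing goes back to \cite{BGT} and to Koch and Tzvetkov \cite{KTz}.

\begin{lemma}\label{transfer}
Let $z$ solve \eqref{forced} on an interval $I$ with $|I|\le\la^{-1}$. Then there are free solutions $z^\tau$, $\tau\in I$, of frequency $\la$ and a positive measure $\sigma$ on $I$ such that
$$(z_\la,\partial_tz_\la)(t)=\int_{\tau\le t}(z^\tau,\partial_tz^\tau)(t)\,d\sigma(\tau),\quad t\in I,$$
and
$$\int|z^\tau|_s\,d\sigma(\tau)\lesssim\Bigl(\frac1{|I|}\int_I[z_\la(t)]_s^2\,dt\Bigr)^{\frac12}.$$
\end{lemma}

\begin{proof}
Duhamel's formula from the left endpoint $t_0$ is a representation of this form, of total size $|z_\la(t_0)|_s+\int_I\|P^{s-2}F_\la\|_2\,dt$. The integral is at most twice the average of $\|P^{s-3}F_\la\|_2$ over $I$. It also bounds $|z_\la(t_0)|_s-|z_\la(t)|_s$ for each $t\in I$, and we average over $t$.
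\end{proof}

We shall prove Theorem~\ref{thm1} in a weighted form. Let $\Omega\subset\R^3$ be smooth, and set
$$k_\mu(x)=\mu^3(1+\mu^2|x|^2)^{-\frac72},\qquad
\omega_\mu[w](x)=\sum_{l=0}^2\int_\Omega k_\mu(x-y)\,|(P/\mu)^{4l}w(y)|^2\,dy.$$
Since $|\nabla k_\mu|\lesssim\mu k_\mu$ and $k_\mu*k_\mu\lesssim k_\mu$, we have
\begin{equation}\label{r3}
|\nabla\omega_\mu[w]|\lesssim\mu\,\omega_\mu[w],\qquad k_\mu*\omega_\mu[w]\lesssim\omega_\mu[w].
\end{equation}
If $w=w_\mu$, then both $w$ and $\Delta^2w$ satisfy the clamped conditions. Apply the local elliptic estimates of \cite{ADN} twice on $\Omega\cap B(x,\mu^{-1})$, rescaled to unit size, and use $H^8\subset C^3$. This gives
\begin{equation}\label{r4}
|\nabla^iw(x)|^2\lesssim\mu^{2i}\omega_\mu[w](x),\qquad 0\le i\le3,\quad x\in\Omega.
\end{equation}
We also write
$$e_\la(z)=\la^2|z|^2+|\nabla z|^2+\la^{-2}|\Delta z|^2.$$

\begin{proposition}\label{bil}
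Let $\Omega\subset\R^3$ be smooth, and let $z$ and $w$ be free solutions of frequencies $\la$ and $\mu\le\la$. If $|I|=\la^{-1}$, then
\begin{equation}\label{r5}
\int_I\int_\Omega\omega_\mu[w]\,e_\la(z)\,dx\,dt\lesssim\la\mu^2|z|_0^2\,|w|_0^2.
\end{equation}
\end{proposition}

Theorem~\ref{thm1} follows from \eqref{r5} and \eqref{r4} by taking real and imaginary parts.

For Theorem~\ref{thm2}, let $Q_\nu$, $\nu\in\{1,2,4,\dots\}$, be the usual inhomogeneous Littlewood--Paley operators on $\R^2$.

\begin{proposition}\label{planar}
Let $\Omega\subset\R^2$ be Lipschitz and $2<r<\infty$. There is a constant $C_1$ such that, if $z$ is a free solution of frequency $\la$ and $|I|=\la^{-1}$, then
\begin{equation}\label{r6}
\|Q_\nu\nabla z\|_{L^2(I;L^\infty)}\lesssim\la^{-\frac12}c(\la,\nu)|z|_2,
\end{equation}
where $c(\la,\nu)=\la^{-\frac1{2r}}\nu/\la$ for $\nu\le C_1\la$, and $c(\la,\nu)=\nu^{-\frac12}$ for $\nu>C_1\la$.
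\end{proposition}

To deduce Theorem~\ref{thm2}, suppose that the right side of \eqref{i3} equals one, and continue $z$ outside $J$ with zero forcing. By \eqref{r2}, $[z(t)]_2\lesssim1$. Cover $J$ by $\la$ intervals of length $\la^{-1}$, and use Lemma~\ref{transfer}, Minkowski's inequality and \eqref{r6} on each. We obtain
$$\|Q_\nu\nabla z_\la\|_{L^2(J;L^\infty)}\lesssim c(\la,\nu).$$
If $r>2$ is chosen so that $\delta<\frac1{2r}$, then $\sum_{\la,\nu}\nu^\delta c(\la,\nu)<\infty$, which gives \eqref{i3}.

\section{Three-Dimensional Estimate}

In this section we prove Proposition~\ref{bil}. We may assume that $|z|_0=|w|_0=1$. To a free solution $z$ we associate the free solution $Z=-P^{-4}z_t$, for which $Z_t=z$, and the function
$$\psi[z]=Z_t+i\Delta Z.$$
Then $\psi=\psi[z]$ is smooth on $\overline\Omega\times\R$, and by \eqref{i1} and \eqref{r1},
\begin{equation}\label{b1}
\psi_t=i\Delta\psi,\qquad\|\psi\|_2=1,\qquad\|\nabla\psi\|_2\lesssim\la.
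\end{equation}
Here and throughout this section, spatial norms are taken over $\Omega$. We require the following bound for the boundary values of $\psi$, which is proved in Section 4.

\begin{proposition}\label{trace}
If $z$ is a free solution of frequency $\la$ with $|z|_0=1$ and $|I|\le\la^{-1}$, then
\begin{equation}\label{b2}
\int_I\int_{\partial\Omega}|\nabla\psi[z]|^2+\la^2|\psi[z]|^2\,dS\,dt\lesssim\la.
\end{equation}
\end{proposition}

Define
$$\rho=|\psi|^2,\qquad j=2\Im(\overline\psi\nabla\psi),\qquad
T_{kl}=4\Re(\partial_k\overline\psi\,\partial_l\psi)-\delta_{kl}\Delta\rho.$$
With repeated indices summed, \eqref{b1} gives the conservation laws
\begin{equation}\label{b3}
\partial_t\rho+\partial_kj_k=0,\qquad\partial_tj_k+\partial_lT_{kl}=0.
\end{equation}
Note that $j=2(z\nabla\Delta Z-\Delta Z\,\nabla z)$ and $\Re(\overline\psi\Delta\psi)=z\Delta z-z_t\Delta Z$. Both vanish on the boundary, and therefore
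\begin{equation}\label{b4}
j=0,\qquad|T|\lesssim|\nabla\psi|^2\qquad\text{on }\partial\Omega.
\end{equation}

Let $\phi=\psi[w]$, and let $\tilde\rho,\tilde j,\tilde T$ be the corresponding densities. In double integrals, quantities attached to $\psi$ are evaluated at $x$ and those attached to $\phi$ at $y$. Since $|I|\le\mu^{-1}$, Proposition~\ref{trace} applies to both solutions. Hence
\begin{equation}\label{b5}
\mathcal B(t)=\int_{\partial\Omega}|\nabla\psi|^2+\la^2|\psi|^2+|\nabla\phi|^2+\mu^2|\phi|^2\,dS
\quad\text{satisfies}\quad\int_I\mathcal B\,dt\lesssim\la.
\end{equation}

We use the weight $a(x)=(|x|^2+\mu^{-2})^{1/2}$. A direct calculation in $\R^3$ shows that
\begin{equation}\label{b6}
|\nabla^ia|\lesssim\mu^{i-1}\ \ (i=1,2,3),\qquad\nabla^2a\ge\mu^{-2}k_\mu\,\mathrm{Id},\qquad-\Delta^2a=15k_\mu.
\end{equation}
Below, derivatives of $a$ are evaluated at $x-y$, and $a_{kl}=\partial_k\partial_la$. Let
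$$\mathcal M(t)=\iint_{\Omega\times\Omega}\nabla a\cdot(j\tilde\rho-\rho\tilde j)\,dx\,dy.$$
By \eqref{b1}, $|\mathcal M|\lesssim\la$. From \eqref{b3}, \eqref{b4} and one integration by parts,
$$\mathcal M'=\iint a_{kl}\bigl(T_{kl}\tilde\rho+\rho\tilde T_{kl}-2j_k\tilde j_l\bigr)\,dx\,dy+O(\mathcal B).$$
Put $D=\phi\nabla\psi-\psi\nabla\phi$. Using $2\overline\psi\nabla\psi=\nabla\rho+ij$ and the same formula for $\phi$, we can rewrite the integrand as
\begin{equation}\label{b7}
4a_{kl}\Re(\overline{D_k}D_l)+2a_{kl}\,\partial_k\rho\,\partial_l\tilde\rho-\Delta a\,\tilde\rho\,\Delta\rho-\Delta a\,\rho\,\Delta\tilde\rho.
\end{equation}

In the last three terms we move all derivatives onto $a$. By Green's formula and \eqref{b6}, each of the last two contributes $-\iint\Delta^2a\,\rho\tilde\rho$, with boundary terms bounded by
$$C\int_{\partial\Omega}\mu|\nabla\rho|+\mu^2\rho+\mu|\nabla\tilde\rho|+\mu^2\tilde\rho\,dS\lesssim\mathcal B.$$
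In the second term we integrate by parts first in $x$ and then in $y$. It contributes $-2\iint\Delta^2a\,\rho\tilde\rho$, with boundary terms bounded by
$$C\mu\|\nabla\tilde\rho\|_1\int_{\partial\Omega}\rho\,dS+C\mu^2\int_{\partial\Omega}\tilde\rho\,dS\lesssim\mathcal B,$$
because $\|\nabla\tilde\rho\|_1\lesssim\mu$. Consequently,
$$\mathcal M'=\iint 4a_{kl}\Re(\overline{D_k}D_l)+60k_\mu\,\rho\tilde\rho\,dx\,dy+O(\mathcal B).$$
Integrating over $I$ and using \eqref{b5} and \eqref{b6}, we find that
\begin{equation}\label{b8}
\int_I\iint k_\mu(x-y)\Bigl(\mu^{-2}|\phi\nabla\psi-\psi\nabla\phi|^2+|\psi|^2|\phi|^2\Bigr)dx\,dy\,dt\lesssim\la.
\end{equation}

We next separate the two terms of $D$. Since $\Re\psi[w]=w$, the second term in \eqref{b8}, applied to the free solutions $(P/\mu)^{4l}w$, gives
\begin{equation}\label{b9}
\int_I\int_\Omega\omega_\mu[w]\,|\psi|^2\,dx\,dt\lesssim\la.
\end{equation}
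The free solution $w^*=\mu^2P^{-4}w_t$ has $|w^*|_0\le1$, so \eqref{b9} holds for it as well. By \eqref{r4},
$$|\nabla\phi|^2\lesssim\mu^2\bigl(\omega_\mu[w]+\omega_\mu[w^*]\bigr).$$
Together with \eqref{r3}, this shows that $\int_I\iint k_\mu|\psi|^2|\nabla\phi|^2\lesssim\la\mu^2$. By \eqref{b8}, the same bound holds for $\int_I\iint k_\mu|\nabla\psi|^2|\phi|^2$. Replacing $w$ by $(P/\mu)^{4l}w$ once more, we conclude that
\begin{equation}\label{b10}
\|\nabla\psi[z]\|_\omega\lesssim\Theta,\qquad\text{where }\ \Theta=\la^{\frac12}\mu,\quad
\|f\|_\omega^2=\int_I\int_\Omega\omega_\mu[w]\,|f|^2\,dx\,dt.
\end{equation}

Now $\Re\psi[z]=z$ and $\Im\psi[z_t]=\Delta z$. If we apply \eqref{b10} to $z$, $z_t$ and $P^{-4}z_t$, we get
$$\|\nabla z\|_\omega\lesssim\Theta,\qquad\|\nabla\Delta z\|_\omega\lesssim\la^2\Theta,\qquad\|\nabla\Delta P^{-4}z\|_\omega\lesssim\la^{-2}\Theta.$$
Finally, $z$ and $\nabla z$ vanish on $\partial\Omega$, and $z=\Delta^2P^{-4}z$. An integration by parts and \eqref{r3} therefore give
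\begin{align*}
\|\Delta z\|_\omega^2&\lesssim\|\nabla z\|_\omega\bigl(\|\nabla\Delta z\|_\omega+\mu\|\Delta z\|_\omega\bigr),\\
\|z\|_\omega^2&\lesssim\|\nabla\Delta P^{-4}z\|_\omega\bigl(\|\nabla z\|_\omega+\mu\|z\|_\omega\bigr).
\end{align*}
As $\mu\le\la$, it follows that $\|\Delta z\|_\omega\lesssim\la\Theta$ and $\|z\|_\omega\lesssim\la^{-1}\Theta$. This proves \eqref{r5}.

\section{Proof of Proposition~\ref{trace}}

We use the multipliers of Lions \cite{Li} and of Lasiecka and Triggiani \cite{LT}, keeping track of the frequency. On the boundary $\psi[z]=i\Delta Z$ and $\nabla\psi[z]=i\nabla\Delta Z$, so these are the traces to be estimated. By \eqref{r1},
\begin{equation}\label{t1}
\|Z\|_{H^k}\lesssim\la^{k-2},\qquad\|Z_t\|_{H^k}\lesssim\la^k.
\end{equation}
Fix a smooth vector field $X$ on $\overline\Omega$ which equals the outward normal $n$ on $\partial\Omega$.

Suppose that $Y$ is smooth and real, and that $Y$ and $\nabla Y$ vanish on $\partial\Omega$. Then $\nabla^2Y=(\Delta Y)\,n\otimes n$ there, so $XY=0$ and $\partial_n(XY)=\Delta Y$ on $\partial\Omega$. Thus
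$$\int_\Omega\Delta^2Y\,XY=\int_\Omega\Delta Y\,\Delta(XY)-\int_{\partial\Omega}|\Delta Y|^2
=-\frac12\int_{\partial\Omega}|\Delta Y|^2+O(\|Y\|_{H^2}^2).$$
Also $\int_\Omega Y_{tt}\,XY=\frac d{dt}\int_\Omega Y_t\,XY+O(\|Y_t\|_2^2)$. With $F=Y_{tt}+\Delta^2Y$, we obtain
\begin{equation}\label{t2}
\int_I\int_{\partial\Omega}|\Delta Y|^2\lesssim\sup_I\|Y_t\|_2\|\nabla Y\|_2+\int_I\|Y_t\|_2^2+\|Y\|_{H^2}^2+\|F\|_2\|\nabla Y\|_2\,dt.
\end{equation}
For $Y=Z$, \eqref{t1} and \eqref{t2} give
\begin{equation}\label{t3}
\int_I\int_{\partial\Omega}|\Delta Z|^2\lesssim\la^{-1}.
\end{equation}

Next let $V$ be a smooth vector field tangent to $\partial\Omega$, and take $Y=VZ$. This function vanishes on the boundary together with its gradient, since there $\nabla Z=0$ and $(\nabla^2Z)V=0$. The forcing is $F=[\Delta^2,V]Z$. By \eqref{t1},
$$\|F\|_2\lesssim\la^2,\qquad\|Y_t\|_2+\|Y\|_{H^2}\lesssim\la,\qquad\|\nabla Y\|_2\lesssim1.$$
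So the right side of \eqref{t2} is $O(\la)$. On the boundary $V\Delta Z=\Delta Y+O(|\Delta Z|)$. Using finitely many fields $V$, we bound the tangential gradient:
\begin{equation}\label{t4}
\int_I\int_{\partial\Omega}|\nabla_{\rm tan}\Delta Z|^2\lesssim\la.
\end{equation}

For the normal derivative we apply Rellich's identity to $h=\Delta Z$:
$$\int_{\partial\Omega}|\partial_nh|^2-|\nabla_{\rm tan}h|^2=2\int_\Omega\Delta h\,Xh+O(\|\nabla h\|_2^2).$$
Since $\Delta h=-z_t$ and $h_t=\Delta z$,
$$\int_\Omega\Delta h\,Xh=-\frac d{dt}\int_\Omega z\,Xh+\int_\Omega z\,X\Delta z.$$
Here $\int z\,Xh=O(\la)$. As $z$ and $\nabla z$ vanish on the boundary, the last integral equals
$$\int_\Omega\nabla\dv(zX)\cdot\nabla z=\frac12\int_\Omega X|\nabla z|^2+O(\|z\|_{H^1}^2)=O(\la^2).$$
Integrating over $I$ and using \eqref{t4}, we get $\int_I\int_{\partial\Omega}|\partial_nh|^2\lesssim\la$. Along with \eqref{t3} and \eqref{t4}, this is \eqref{b2}. The proof of Theorem~\ref{thm1} is now complete.

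\section{Planar Estimate}

We turn to Proposition~\ref{planar}. All functions are extended by zero, and norms are taken over $\R^2$. The boundary enters only through the following lemma, which is proved at the end of the section.

\begin{lemma}\label{quasi}
There is a constant $C_0$ with the following property. If $\kappa\ge1$, $f=\mathbf 1_{[\kappa,\kappa+1)}(P)f$ and $\|f\|_2=1$, then
\begin{equation}\label{p1}
\int_{|\xi|\ge\nu}|\xi|^4|\hat f(\xi)|^2\,d\xi\lesssim\kappa^4\nu^{-1}\qquad\text{for }\nu\ge C_0\kappa,
\end{equation}
and
\begin{equation}\label{p2}
\|(\Delta+P^2)f\|_2\lesssim\kappa^{\frac32}.
\end{equation}
\end{lemma}

Write $z=\Re U$, where $U=e^{itP^2}f$, $f=f_\la$ and $\|f\|_2=|z|_0\le\la^{-2}|z|_2$. We may assume that $\|f\|_2=1$.

Suppose that $S$ is a time-independent linear operator with $\|S\mathbf 1_{[\kappa,\kappa+1)}(P)\|_{L^2\to L^2}\le A$ for all integers $\kappa\in[\la,2\la)$. We claim that
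\begin{equation}\label{p3}
\|SU\|_{L^2(I;L^2)}\lesssim A\la^{-\frac12}.
\end{equation}
Indeed, let $t_0\in I$, and multiply $U$ by $\eta(\la(t-t_0))$, where $\eta$ is a Schwartz function with $|\eta|\ge1$ on $[-1,1]$ and $\hat\eta$ compactly supported. The piece with index $\kappa$ then has time frequencies in $\kappa^2+O(\la)$. These sets have bounded overlap, so \eqref{p3} follows from Plancherel's theorem in $t$.

Let $\nu>C_1\la$, with $C_1$ a large multiple of $C_0$. Bernstein's inequality gives $\|Q_\nu\nabla U\|_\infty\lesssim\|Q_\nu\Delta U\|_2$. By \eqref{p1}, we can use \eqref{p3} with $S=Q_\nu\Delta$ and $A\approx\la^2\nu^{-1/2}$. This proves \eqref{r6} for these $\nu$.

For $\nu\le C_1\la$ we use that, on all of $\R^2$,
$$-i\partial_tU+\Delta U=(\Delta+P^2)U.$$
By \eqref{p2} and \eqref{p3}, the right side is $O(\la)$ in $L^2(I;L^2)$, and hence $O(\la^{1/2})$ in $L^1(I;L^2)$. Split $I$ into $O(\la^{1/2})$ intervals on each of which its $L^1L^2$ norm is at most one. On each of them the Euclidean Strichartz estimate \cite{KT} bounds $U$ in $L^r_tL^q_x$, where $\frac1r+\frac1q=\frac12$. Therefore
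$$\|U\|_{L^r(I;L^q)}\lesssim\la^{\frac1{2r}}.$$
H\"older's inequality in $t$ and Bernstein's inequality in $x$ now give
$$\|Q_\nu\nabla U\|_{L^2(I;L^\infty)}\lesssim\la^{\frac1r-\frac12}\,\nu^{2-\frac2r}\la^{\frac1{2r}}
=\la^2\cdot\la^{-\frac12-\frac1{2r}}(\nu/\la)^{2-\frac2r}.$$
Since $2-\frac2r>1$, this implies \eqref{r6}.

It remains to prove Lemma~\ref{quasi}. Consider the translation invariant form
$$\mathfrak q(g,h)=\langle\Delta g,\Delta h\rangle-\kappa^4\langle g,h\rangle,\qquad g,h\in H^2(\R^2).$$
If $R=(P^4-\kappa^4)f$, then $\|R\|_2\lesssim\kappa^3$ and $\mathfrak q(f,h)=\langle R,h\rangle$ for all $h\in H^2_0(\Omega)$.

Since $\Omega$ is Lipschitz, there are $t_0>0$ and a finite smooth partition of unity near $\overline\Omega$ with the following property. For each cutoff $\chi$ there are two linearly independent unit vectors $e$ such that $(\overline\Omega\cap\operatorname{supp}\chi)+te\subset\overline\Omega$ for $0\le t\le t_0$. It suffices to prove \eqref{p1} for $g=\chi f$. For $h\in H^2_0(\Omega)$,
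$$\mathfrak q(g,h)=\langle R,\chi h\rangle+\langle[\Delta,\chi]f,\Delta h\rangle-\langle\Delta f,[\Delta,\chi]h\rangle.$$
Since $\|[\Delta,\chi]f\|_{H^1}\lesssim\kappa^2$, it follows that
\begin{equation}\label{p4}
|\mathfrak q(g,h)|\lesssim\kappa^2\|\nabla h\|_2+\kappa^3\|h\|_2.
\end{equation}

Take $h=g-g(\,\cdot-te)$ with $0\le t\le t_0$. Then $h\in H^2_0(\Omega)$, $\|h\|_2\lesssim t\kappa$ and $\|\nabla h\|_2\lesssim t\kappa^2$. By translation invariance, $\mathfrak q(h,h)=2\Re\mathfrak q(g,h)$. So \eqref{p4} and Plancherel's theorem give
\begin{equation}\label{p5}
\Bigl|\int(|\xi|^4-\kappa^4)|\hat g(\xi)|^2\bigl(1-\cos(t\,e\cdot\xi)\bigr)d\xi\Bigr|\lesssim|t|\kappa^4.
\end{equation}
This holds for all real $t$, because both sides are even in $t$ and the bound is trivial for $|t|\ge t_0$.

Let $\varphi\in C_0^\infty((-2,2))$ be even, with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. Then
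$$1-\varphi(s/L)=\frac1{2\pi}\int\hat\varphi(t)\bigl(1-\cos(ts/L)\bigr)dt,$$
and \eqref{p5} implies that
$$\Bigl|\int(|\xi|^4-\kappa^4)|\hat g(\xi)|^2\bigl(1-\varphi(e\cdot\xi/L)\bigr)d\xi\Bigr|\lesssim\kappa^4L^{-1}.$$
If $L\ge2\kappa$, the integrand is nonnegative, and it is at least $\frac12|\xi|^4|\hat g|^2$ where $|e\cdot\xi|\ge2L$. For the two choices of $e$, these regions cover $\{|\xi|\ge CL\}$. This proves \eqref{p1}.

To prove \eqref{p2}, let $v=(\Delta+\kappa^2)f$. Since $\|(P^2-\kappa^2)f\|_2\lesssim\kappa$, it is enough to show that $\|v\|_2\lesssim\kappa^{3/2}$. Write $v=v_0+v_1$, where $\hat v_0$ is the restriction of $\hat v$ to $\{|\xi|\le C_0\kappa\}$. By \eqref{p1}, $\|v_1\|_2\lesssim\kappa^{3/2}$.

We estimate $v_0$ by the Logvinenko--Sereda inequality (see \cite{Ko}). It states that if $\hat F$ is supported in $\{|\xi|\le C_0\kappa\}$ and a set $\Sigma$ fills at least half of every square of side $\kappa^{-1}$, then $\|F\|_2\le C\|F\|_{L^2(\Sigma)}$, with $C$ depending only on $C_0$. As $\partial\Omega$ is Lipschitz, we may take
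$$\Sigma=\{x:\operatorname{dist}(x,\partial\Omega)>\e\kappa^{-1}\}$$
for a small fixed $\e>0$. Let $\eta$ be a standard mollifier supported in $\{|x|\le\e\kappa^{-1}\}$. Decreasing $\e$, we can assume that $|\hat\eta|\ge\frac12$ on $\{|\xi|\le C_0\kappa\}$. Then $F=\eta*(\Delta-\kappa^2)v_0$ satisfies $\kappa^2\|v_0\|_2\le2\|F\|_2$. On the other hand, $(\Delta-\kappa^2)v=R$ in the sense of distributions on $\R^2\setminus\partial\Omega$. Hence
$$F=\eta*R-\bigl((\Delta-\kappa^2)\eta\bigr)*v_1\qquad\text{on }\Sigma.$$
It follows that $\|F\|_2\lesssim\kappa^3+\kappa^2\|v_1\|_2\lesssim\kappa^{7/2}$, and so $\|v_0\|_2\lesssim\kappa^{3/2}$. This proves the lemma, and with it Theorem~\ref{thm2}.

\section{Well-Posedness for Quartic Energies on 3-dimensional Domains}

We begin with the standard compactness argument, which is the same in both dimensions.

\begin{lemma}\label{soft}
Under the hypotheses of Theorem~\ref{thm3} or~\ref{thm4}, all data in $\HH$ give rise to a global finite energy solution, obtained as a limit of Galerkin approximations. If finite energy solutions are unique, then they conserve $E$, and the solution map is continuous from $\HH$ to $C([-T,T];\HH)$.
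\end{lemma}

\begin{proof}
By the inequalities of Sobolev ($d=3$) and Trudinger ($d=2$), on bounded subsets of $H^2_0$ the function $DW(\nabla f)$ is bounded in $L^2$ and $W(\nabla f)$ is bounded in $L^{3/2}$. If $f_n\rightharpoonup f$ in $H^2_0$, then $\nabla f_n\to\nabla f$ in measure. Thus
\begin{equation}\label{n0}
DW(\nabla f_n)\rightharpoonup DW(\nabla f)\ \text{ in }L^2,\qquad\int W(\nabla f_n)\to\int W(\nabla f).
\end{equation}

Let $\Pi_n=\mathbf 1_{[1,n]}(P)$. The Galerkin system $u_{tt}+P^4u=\Pi_n\dv DW(\nabla u)$, with data projected by $\Pi_n$, conserves $E$. Its solutions are global because $W\ge0$. Any sequence of Galerkin solutions with $n\to\infty$, or of exact solutions, with bounded energy has $u_{tt}$ bounded in $H^{-2}$. It therefore has a subsequence which converges locally uniformly in time in the weak topology of $\HH$. By \eqref{n0}, the limit is a finite energy solution. In this way we get a solution with $E(t)\le E(0)$ for all $t\in\R$.

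Assume now that solutions are unique. Restarting at time $t$ gives the reverse inequality, so $E$ is conserved. Suppose that a sequence of data converges in $\HH$, let $u^n$ be the corresponding solutions, and let $t_n\to t$. Then $(u^n,u^n_t)(t_n)\rightharpoonup(u,u_t)(t)$, by compactness and uniqueness. The norms converge by conservation of energy and \eqref{n0}, so the convergence is strong. This gives continuity both in time and in the data.
\end{proof}

For the rest of this section $\Omega\subset\R^3$ is smooth. Our next step is to sum Proposition~\ref{bil} over the frequencies with the loss of a single logarithm. We write $u_{\le K}=\sum_{\mu\le K}u_\mu$, and similarly for other ranges.

\begin{proposition}\label{log}
Let $u$ and $z$ solve equations of the form \eqref{forced} on an interval $J$. Let $K\ge4$ be dyadic, and assume that $\theta=(|J|\log K)^{1/2}\le1$. If $\zeta=z$ or $\zeta=P^{-2}z_t$, then
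\begin{equation}\label{n1}
\int_J\int_\Omega|\nabla u_{\le K}|^2|\nabla\zeta|^2\,dx\,dt\lesssim\theta\,\sup_J\,[u]_2^2\,\sup_J\,[z]_1^2.
\end{equation}
\end{proposition}

\begin{proof}
Normalize both suprema to be one, and continue $u$ and $z$ outside $J$ with zero forcing. Choose a dyadic $\la_0\approx(\log K/|J|)^{1/2}$, and let $J^*$ be the $\la_0^{-1}$-neighborhood of $J$. Then
\begin{equation}\label{n2}
\la_0|J|+|J^*|\log K\lesssim\theta.
\end{equation}
By \eqref{r1} and Sobolev's inequality, $\|\nabla u_{\le K}\|_6^2\|\nabla\zeta_{<\la_0}\|_3^2\lesssim\la_0$. So the contribution of $\zeta_{<\la_0}$ is $O(\theta)$. We split what remains of $\nabla u_{\le K}\otimes\nabla\zeta$ into
$$S_1=\sum_{\mu\le K}\nabla u_\mu\otimes\nabla\zeta_{\ge\max(\mu,\la_0)},\qquad
S_2=\sum_{\la_0\le\la<\mu\le K}\nabla u_\mu\otimes\nabla\zeta_\la.$$

For an interval $I$, let $a_\mu(I)^2$ and $b_\la(I)^2$ be the averages over $I$ of $[u_\mu]_2^2$ and $[z_\la]_1^2$. Note that $\sum_\mu a_\mu(I)^2\le1$. The left side of \eqref{r5} is the square of an $L^2$ norm of an expression which is bilinear in $z$ and $w$. Hence Minkowski's inequality lets us combine \eqref{r5} with Lemma~\ref{transfer}, for either choice of $\zeta$.

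To estimate $S_1$, fix $\mu$ and put $\omega=\mu^2\omega_\mu[u_\mu]$, so that $|\nabla u_\mu|^2\lesssim\omega$. For $\la\ge\mu$ and $|I|=\la^{-1}$ we obtain
\begin{equation}\label{n3}
\int_I\int_\Omega\omega\,e_\la(\zeta_\la)\,dx\,dt\lesssim|I|\,a_\mu(I)^2b_\la(I)^2.
\end{equation}
The functions $\nabla\zeta_\la$ are almost orthogonal with respect to $\omega$. Indeed, if $\mu\le\la\le\la'$, then by \eqref{r3}
\begin{align*}
\Bigl|\int_\Omega\omega\,\nabla\zeta_\la\cdot\nabla\zeta_{\la'}\Bigr|
&=\Bigl|\int_\Omega\zeta_{\la'}\cdot\dv(\omega\nabla\zeta_\la)\Bigr|\\
&\lesssim\frac\la{\la'}\Bigl(\int_\Omega\omega\,e_\la(\zeta_\la)\Bigr)^{\frac12}\Bigl(\int_\Omega\omega\,e_{\la'}(\zeta_{\la'})\Bigr)^{\frac12}.
\end{align*}
For each $\la\ge\la_0$, cover $J$ by consecutive intervals $I\subset J^*$ of length $\la^{-1}$. We apply the Cauchy--Schwarz inequality in $\mu$, then Schur's test in $\la,\la'$, and then \eqref{n3}. The result is
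$$\|S_1\|_{L^2(\Omega\times J)}^2\lesssim\log K\sum_{\la\ge\la_0}\sum_I|I|\,b_\la(I)^2\sum_{\mu\le\la}a_\mu(I)^2\le|J^*|\log K.$$

In $S_2$ the higher frequency is $\mu$. If $|I|=\mu^{-1}$, then \eqref{r4} and \eqref{r5}, with the roles of the factors exchanged, give
$$\int_I\int_\Omega|\nabla u_\mu|^2|\nabla\zeta_\la|^2\,dx\,dt\lesssim(\la/\mu)^2|I|\,a_\mu(I)^2b_\la(I)^2.$$
We use $a_\mu(I)\le1$, and sum first over $I$ and then over $\mu>\la$. This yields
$$\|S_2\|_{L^2(\Omega\times J)}\lesssim\sum_{\la\le K}\Bigl(\int_{J^*}[z_\la]_1^2\,dt\Bigr)^{\frac12}\lesssim(|J^*|\log K)^{\frac12}.$$
In view of \eqref{n2}, we have proved \eqref{n1}.
\end{proof}

We can now prove uniqueness by the argument of Yudovich \cite{Yu}, which was used for the cubic Schr\"odinger equation in \cite{BGT}. Let $u$ and $\tilde u$ be finite energy solutions on $[0,T]$ with the same data. Constants may depend on their norms in $L^\infty(\HH)$. By \eqref{r2}, $[u]_2+[\tilde u]_2\lesssim1$. The difference $z=u-\tilde u$ solves $z_{tt}+P^4z=\dv G$, where by \eqref{W3}
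\begin{equation}\label{n4}
|G|\lesssim(1+|\nabla u|^2+|\nabla\tilde u|^2)|\nabla z|.
\end{equation}
In particular $\|G\|_{6/5}\lesssim\|\nabla z\|_2$, so $[z]_1\lesssim|z|_1$ by \eqref{r2}. Since $G$ also lies in $L^\infty L^2$, we have
\begin{equation}\label{n5}
\begin{aligned}
\frac d{dt}|z|_1^2&=-2\int_\Omega G\cdot\nabla P^{-2}z_t\\
&\lesssim\sum_{\zeta\in\{z,\,P^{-2}z_t\}}\int_\Omega(1+|\nabla u|^2+|\nabla\tilde u|^2)|\nabla\zeta|^2.
\end{aligned}
\end{equation}
For the high frequencies of $u$ we use $\|\nabla u_{>K}\|_3^2\|\nabla\zeta\|_6^2\lesssim K^{-1}$, and likewise for $\tilde u$. For the low frequencies we use Proposition~\ref{log}. On an interval $J$ with left endpoint $t_0$ and length at most $\theta^2/\log K$, this gives
$$\sup_J|z|_1^2\le|z(t_0)|_1^2+C\theta\sup_J|z|_1^2+CK^{-1}.$$
Fix $\theta$ so that $C\theta\le\frac12$. Then $\sup_J|z|_1^2\le2|z(t_0)|_1^2+2CK^{-1}$. Since $|z(0)|_1=0$, iteration shows that
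$$|z(t)|_1^2\lesssim K^{C't-1},$$
with $C'$ independent of $K$. Letting $K\to\infty$, we see that $z=0$ for $t<1/C'$. Repeating this, and reversing time, gives uniqueness. By Lemma~\ref{soft}, only \eqref{i4} remains to be proved.

For this we argue as Brezis and Gallou\"et do in \cite{BG}. Recall from \cite{Gr} that $D(P^3)=H^3\cap H^2_0$ and $D(P)=H^1_0$. So it suffices to bound $|u(t)|_3$ for the Galerkin solutions, uniformly in $n$. For these, $z=u_t$ solves
$$z_{tt}+P^4z=\Pi_n\dv G,\qquad G=D^2W(\nabla u)\nabla z.$$
Thus \eqref{n4} and \eqref{n5} hold with $\tilde u=u$, and again $[u]_2\lesssim1$ and $[z]_1\lesssim|z|_1$. The equation for $u$ and \eqref{r2} show that $|z|_1=|u|_3+O(1)$. By \eqref{r4},
$$\|\nabla u_{>K}\|_\infty\lesssim\sum_{\mu>K}\mu^{\frac52}\|u_\mu\|_2\lesssim K^{-\frac12}|u|_3.$$
Let $y(t)=4+|z(t)|_1^2$. With $J$ as above, \eqref{n5} and Proposition~\ref{log} now give
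$$\sup_Jy\le y(t_0)+C\theta\sup_Jy+C\theta^2K^{-1}\sup_Jy^2.$$
Take $K\approx y(t_0)$ and $\theta$ small. By continuity, $y\le2y(t_0)$ on an interval of length $c/\log y(t_0)$. The $k$-th doubling of $y$ therefore takes time at least $c/(k+\log y(0))$. Summing in $k$ gives \eqref{i4}, and Theorem~\ref{thm3} is proved.

\section{Well-Posedness for Subcritical Energies on Planar Lipschitz Domains}

Finally we prove Theorem~\ref{thm4}. By Lemma~\ref{soft}, it is enough to show that any two finite energy solutions $u$ and $\tilde u$ on $[0,T]$, $T\le1$, satisfy
\begin{equation}\label{q1}
\sup_{[0,T]}|u-\tilde u|_2\le C\,|(u-\tilde u)(0)|_2.
\end{equation}
Here and below, constants depend on the solutions only through their norms in $L^\infty(\HH)$.

Fix $\delta=\frac18$. Since $DW(\nabla u)$ and $DW(\nabla\tilde u)$ are bounded in $L^2$, Theorem~\ref{thm2} shows that
$$h(t)=2+\|\nabla u(t)\|_{C^\delta}+\|\nabla\tilde u(t)\|_{C^\delta}$$
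is bounded in $L^2([0,T])$. For every dyadic $K\ge2$, Bernstein's inequality and the Cauchy--Schwarz inequality give
$$\|\nabla u\|_\infty\lesssim\sum_{\nu\le K}\|Q_\nu u\|_{H^2}+K^{-\delta}h\lesssim(\log K)^{\frac12}+K^{-\delta}h.$$
Choosing $K\approx h^{1/\delta}$, we get $\|\nabla u\|_\infty^2+\|\nabla\tilde u\|_\infty^2\le C\log h$. Let $\Lambda(t)$ be the supremum of $|D^2W(F)|+|D^3W(F)|$ over $|F|^2\le C\log h(t)$. If we take $\alpha$ small in \eqref{W2}, then $\Lambda\lesssim h^{1/2}$. Consequently, for any interval $J\subset[0,T]$,
\begin{equation}\label{q2}
\|\Lambda\|_{L^2(J)}\lesssim|J|^{\frac14}.
\end{equation}

Now let $z=u-\tilde u$ and $G=DW(\nabla u)-DW(\nabla\tilde u)$. By \eqref{W2} and the inequalities of H\"older and Trudinger, $\|G\|_2\lesssim\|\nabla z\|_4\lesssim|z|_2$. A second application of Theorem~\ref{thm2} gives
\begin{equation}\label{q3}
\|\nabla z\|_{L^2(J;L^\infty)}\lesssim\sup_J|z|_2.
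\end{equation}
By the chain rule, for almost every $t$,
$$\|\dv G\|_2\lesssim\Lambda\bigl(\|\nabla^2z\|_2+\|\nabla z\|_\infty\|\nabla^2\tilde u\|_2\bigr).$$
If $t_0$ is the left endpoint of $J$, the linear energy inequality together with \eqref{q2} and \eqref{q3} yields
$$\sup_J|z|_2\le|z(t_0)|_2+\int_J\|\dv G\|_2\,dt\le|z(t_0)|_2+C|J|^{\frac14}\sup_J|z|_2.$$
The last term can be absorbed once $|J|$ is small. After a bounded number of such steps we obtain \eqref{q1}, which finishes the proof of Theorem~\ref{thm4}.

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, \emph{Comm. Pure Appl. Math.} 12 (1959).

\bibitem{AJM} D. Andrade, M. A. Jorge Silva and T. F. Ma, Exponential stability for a plate equation with $p$-Laplacian and memory terms, \emph{Math. Methods Appl. Sci.} 35 (2012).

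\bibitem{An} R. Anton, Strichartz inequalities for Lipschitz metrics on manifolds and nonlinear Schr\"odinger equation on domains, \emph{Bull. Soc. Math. France} 136 (2008).

\bibitem{BK} G. R. Barsch and J. A. Krumhansl, Twin boundaries in ferroelastic media without interface dislocations, \emph{Phys. Rev. Lett.} 53 (1984).

\bibitem{BSS} M. D. Blair, H. F. Smith and C. D. Sogge, On Strichartz estimates for Schr\"odinger operators in compact manifolds with boundary, \emph{Proc. Amer. Math. Soc.} 136 (2008).

\bibitem{BG} H. Brezis and T. Gallou\"et, Nonlinear Schr\"odinger evolution equations, \emph{Nonlinear Anal.} 4 (1980).

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds, \emph{Amer. J. Math.} 126 (2004).

\bibitem{CL1} I. Chueshov and I. Lasiecka, Existence, uniqueness of weak solutions and global attractors for a class of nonlinear 2D Kirchhoff--Boussinesq models, \emph{Discrete Contin. Dyn. Syst.} 15 (2006).

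\bibitem{CL2} I. Chueshov and I. Lasiecka, On global attractor for 2D Kirchhoff--Boussinesq model with supercritical nonlinearity, \emph{Comm. Partial Differential Equations} 36 (2011).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$, \emph{Comm. Pure Appl. Math.} 57 (2004).

\bibitem{Gr} P. Grisvard, Caract\'erisation de quelques espaces d'interpolation, \emph{Arch. Rational Mech. Anal.} 25 (1967).

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998).

\bibitem{KTz} H. Koch and N. Tzvetkov, On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$, \emph{Int. Math. Res. Not.} (2003).

\bibitem{Ko} O. Kovrijkine, Some results related to the Logvinenko--Sereda theorem, \emph{Proc. Amer. Math. Soc.} 129 (2001).

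\bibitem{LT} I. Lasiecka and R. Triggiani, Exact controllability of the Euler--Bernoulli equation with controls in the Dirichlet and Neumann boundary conditions: a nonconservative case, \emph{SIAM J. Control Optim.} 27 (1989).

\bibitem{Le} G. Lebeau, Contr\^ole de l'\'equation de Schr\"odinger, \emph{J. Math. Pures Appl.} 71 (1992).

\bibitem{Li} J.-L. Lions, Exact controllability, stabilization and perturbations for distributed systems, \emph{SIAM Rev.} 30 (1988).

\bibitem{Pl} F. Planchon, On the cubic NLS on 3D compact domains, \emph{J. Inst. Math. Jussieu} 13 (2014).

\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009).

\bibitem{Sa} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains, \emph{J. Funct. Anal.} 152 (1998).

\bibitem{Se} V. I. Sedenko, On the uniqueness theorem for generalized solutions of initial-boundary problems for the Marguerre--Vlasov vibrations of shallow shells with clamped boundary conditions, \emph{Appl. Math. Optim.} 39 (1999).

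\bibitem{Yu} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. i Mat. Fiz.} 3 (1963).

\end{thebibliography}

\end{document}
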